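\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Dirichlet series of finite order]{Zeros, interpolation and the corona theorem for Dirichlet series of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda=(\lambda_n)$ be a frequency, and let $F$, $B$ and $1/B$ be holomorphic and of polynomial growth on a right half-plane. We show that $F-Bh$ is a $\lambda$-Dirichlet series for some entire function $h$ of polynomial growth on every right half-plane, provided the gaps $\lambda_{n+1}-\lambda_n$ decay exponentially in $\lambda_n$. This condition is also necessary, and it holds for ordinary Dirichlet series.

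This division theorem settles three basic problems for Dirichlet series of finite order. The corona theorem holds, although it fails for bounded Dirichlet series. The zero sets in a vertical strip are exactly those allowed by Jensen's formula. Interpolating sequences, bounded or not, are characterized by a condition of Carleson type. In the ordinary case all three results apply to the union of the Banach spaces $H^{\lambda}_{\infty,\ell}[\re>0]$ of Defant and Schoolmann.
\end{abstract}
\maketitle

\tableofcontents

\section{\bf Introduction}

A frequency $\lambda=(\lambda_n)$ is a strictly increasing, unbounded sequence of non-negative numbers, and a $\lambda$-Dirichlet series has the form $\sum a_ne^{-\lambda_ns}$. The choice $\lambda=(\log n)$ gives the ordinary series $\sum a_nn^{-s}$.

\smallskip

Where such a series converges absolutely, its sum is almost periodic and therefore very rigid. The series of number theory, however, are mainly of interest further to the left, where they are merely of finite order and have to be summed by Riesz means \cite{HR}. How much of the rigidity survives there? We prove that for ordinary series essentially none does, and we determine the frequencies for which the underlying division theorem holds.

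\smallskip

A function has \emph{polynomial growth} on a set if it is $O((1+|s|)^\ell)$ there for some $\ell$. We work with two kinds of algebras.
\begin{itemize}
\item $\cP$ consists of the holomorphic functions $f$ on $[\re>0]$ such that for some $\ell\ge0$
\[
\|f\|_{\infty,\ell}=\sup_{\re s>0}\frac{|f(s)|}{(1+|s|)^\ell}<\infty .
\]
\item For $-\infty\le\Omega<\infty$, the algebra $\cF(\Omega)$ consists of the holomorphic functions on $[\re>\Omega]$ which have polynomial growth on $[\re\ge\sigma]$ for every $\sigma>\Omega$. We abbreviate $\cE=\cF(-\infty)$.
\end{itemize}
The letter $\cX$ stands for any of these algebras. We say that $f$ has a \emph{$\lambda$-germ} if on some right half-plane it is the sum of an absolutely convergent $\lambda$-Dirichlet series, and we put
\[
\cX^\lambda=\{f\in\cX\colon f \text{ has a $\lambda$-germ}\}.
\]

Defant and Schoolmann \cite{DS} introduced the Banach spaces $H^\lambda_{\infty,\ell}[\re>0]$ of all $f$ with $\|f\|_{\infty,\ell}<\infty$ which on some half-plane are Riesz limits of a $\lambda$-Dirichlet series. The union of these spaces contains $\cP^\lambda$. Under Bohr's condition, that is, $\lambda_{n+1}-\lambda_n\ge ce^{-C\lambda_n}$ for some $c,C>0$, each of their series converges absolutely somewhere \cite[Lemma~3.29]{DS}. In this case, and in particular for ordinary series,
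\[
\cP^\lambda=\bigcup_{\ell\ge0}H^\lambda_{\infty,\ell}[\re>0].
\]

\bigskip

\noindent{\bf More background.}
The summability theory of these spaces has been developed in detail; see \cite{HR}, \cite{DS}, and the recent article \cite{DT} of Debrouwere and Tranoy. Zeros, interpolation and ideals have mostly been studied for Hardy spaces of ordinary Dirichlet series.

Maurizi and Queff\'elec \cite{MQ} showed that the corona theorem fails for the bounded Dirichlet series on $[\re>0]$. For the space $\mathcal H_2$ of series with square summable coefficients, Olsen and Seip \cite{OSe} described the \emph{bounded} interpolating sequences, and Olsen and Saksman \cite{OSa} studied the boundary behavior on \emph{bounded} intervals. The work closest to ours is that of Seip \cite{Se}. He proved that every function in the classical Hardy space of $[\re>1/2]$ agrees with some element of $\mathcal H_2$ on a given \emph{bounded} Blaschke sequence. Both \cite{OSe} and \cite{Se} draw attention to the unbounded case, and \cite{Se} points to the vertical repetition of zeros as the obstacle.

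For series of finite order we obtain global results. To our knowledge they are new already for ordinary series.

\bigskip

\noindent{\bf Main results.}
The relevant condition on $\lambda$ is the reverse of Bohr's. We say that $\lambda$ satisfies the \emph{gap condition} with exponent $\beta>0$ if
\begin{equation}\label{GC}
\lambda_{n+1}-\lambda_n=O(e^{-\beta\lambda_n}). \tag{GC}
\end{equation}
For $(\log n)$ this holds with $\beta=1$. Further examples are the logarithms of the primes, by Hoheisel's theorem, and the logarithms of Beurling integers with counting function $Ax+O(x^{\theta})$, where $A>0$ and $\theta<1$.

Our central result is the following division theorem.

\begin{Theo}\label{main}
For every frequency $\lambda$ the following are equivalent:
\begin{itemize}
\item[(1)] $\lambda$ satisfies \eqref{GC} for some $\beta>0$.
\item[(2)] Whenever $F$, $B$ and $1/B$ are holomorphic and of polynomial growth on a half-plane $[\re>a]$, there is $h\in\cE$ such that $F-Bh$ has a $\lambda$-germ.
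\item[(3)] There is $h\in\cE$ such that $1/s-h$ has a $\lambda$-germ.
\end{itemize}
\end{Theo}

Since $h$ is entire, the Dirichlet series $F-Bh$ extends as far to the left as $F$ and $B$ do. There it agrees with $F$ at all zeros of $B$.

The first consequence is a corona theorem. We call $\lambda$ a \emph{semigroup} if $\{\lambda_n\}$ contains $0$ and is closed under addition. Then $\cX^\lambda$ is an algebra.

\begin{Theo}\label{corona}
Let $\lambda$ be a semigroup with \eqref{GC}, and let $f_1,\dots,f_n\in\cP^\lambda$. There are $g_1,\dots,g_n\in\cP^\lambda$ with
\[
f_1g_1+\dots+f_ng_n=1
\]
if and only if $1/(|f_1|+\dots+|f_n|)$ has polynomial growth on $[\re>0]$. The same holds for $\cF^\lambda(\Omega)$, with polynomial growth on every $[\re\ge\sigma]$, $\sigma>\Omega$.
\end{Theo}

The second is a converse to the estimate for zeros which is familiar from the zeta function. Zeros are always listed with multiplicity.

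\begin{Theo}\label{zeros}
Let $\lambda$ satisfy \eqref{GC}, and let $Z=(z_k)$ be a sequence in a strip $[\Omega<\re<A]$ of finite width. Then $Z$ is the sequence of all zeros in this strip of some non-zero $f\in\cF^\lambda(\Omega)$ if and only if for every $\sigma>\Omega$
\begin{equation}\label{Z1}
\#\{k\colon \re z_k\ge\sigma,\ |\im z_k-T|\le1\}=O\big(\log(2+|T|)\big).
\end{equation}
For $\Omega=0$, one can choose $f\in\cP^\lambda$ if and only if
\begin{equation}\label{Z2}
\sum_{|\im z_k-T|\le1}\re z_k=O\big(\log(2+|T|)\big).
\end{equation}
\end{Theo}

The third is an analog of Carleson's interpolation theorem. A sequence $(z_k)$ of distinct points in $[\re>0]$ is \emph{interpolating} for $\cP^\lambda$ if, whenever $y_k=O((1+|z_k|)^N)$ for some $N$, there is $f\in\cP^\lambda$ with $f(z_k)=y_k$ for all $k$.

\begin{Theo}\label{interpol}
Let $\lambda$ satisfy \eqref{GC}. Then $(z_k)$ is interpolating for $\cP^\lambda$ if and only if $\sup_k\re z_k<\infty$ and there are $c,N>0$ such that for all $k$
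\begin{equation}\label{carleson}
\delta_k:=\prod_{j\ne k}\Big|\frac{z_k-z_j}{z_k+\overline{z_j}}\Big|\ge c\,(1+|z_k|)^{-N}.
\end{equation}
\end{Theo}

Corollary~\ref{banach} bounds the loss of order in the division theorem, and Section~\ref{sharp} shows that both leading terms of this bound are asymptotically sharp. For semigroups, Theorem~\ref{equiv} shows that \eqref{GC} is necessary for Theorems~\ref{zeros} and~\ref{interpol}, and under a mild Diophantine assumption also for Theorem~\ref{corona}.

\bigskip

\noindent{\bf Method.}
From Seip \cite{Se}, who credits an earlier iteration to Olsen, we take the idea of alternating two steps. One moves the spectrum of a function to high frequencies without changing the function modulo $B$, and then replaces its Laplace integral by a sum. In \cite{Se} the cut-off frequency is fixed, and the error is small on a compact set. Here the cut-off at height $t$ is $\gamma\log(M+|t|)$, and the quadrature has unbounded order. This turns the iteration into a contraction on a whole vertical line.

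Cauchy kernels with variable exponential weights are familiar from the work of Jones \cite{Jo}. Related constructions occur in Fourier interpolation \cite{BRS}, \cite{KNS}.

\bigskip

\noindent{\bf Outlook.}
We do not determine the exact order needed for a given problem, and Theorem~\ref{zeros} gives no control of the zeros to the right of the strip. Our results do not settle the questions on unbounded sequences for $\mathcal H_2$.

\bigskip

\noindent{\bf Structure of the article.}
Section~\ref{zetasection} attaches a zeta function to each frequency with \eqref{GC}. Section~\ref{divisionsection} proves the division theorem and a multiplicative variant, and Section~\ref{theorysection} contains the applications. Two lemmas which do not involve Dirichlet series are proved in the appendix.

\section{\bf Zeta functions of frequencies}\label{zetasection}

\subsection{Notation}
We write $s=\sigma+it$ and $\langle t\rangle=1+|t|$, so that $\langle x+y\rangle\le\langle x\rangle\langle y\rangle$. The symbol $\lesssim$ denotes an inequality up to a constant. Fix $\varphi\in C_c^\infty(0,1)$ with integral $1$, and put
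\[
K(z)=\int_0^1\varphi(x)e^{-zx}\,dx .
\]
Then $K$ is entire and $K(0)=1$. Partial integration shows that for all $u,N\ge0$
\begin{equation}\label{K}
|K(z)|\lesssim(1+|z|)^{-N},\qquad \re z\ge-u .
\end{equation}

We call $B\in\cX$ \emph{admissible} if $1/B$ is holomorphic and of polynomial growth on some right half-plane.

\begin{Rema}\label{star}
Let $0\neq f\in\cX^\lambda$, and let $a_j$ be its first non-zero coefficient. Then $f^*=a_j^{-1}e^{\lambda_js}f$ tends to $1$ as $\sigma\to\infty$, uniformly in $t$. Hence $f^*$ is an admissible element of $\cX$ with the same zeros as $f$. If $\|f\|_{\infty,\ell}$ is finite, then so is $\|f^*\|_{\infty,\ell}$.
\end{Rema}

\subsection{Existence}
The following series takes over the role which $\zeta(1+s)$ plays in the ordinary case.

\begin{Prop}\label{zeta}
Let $\lambda$ satisfy \eqref{GC} with exponent $\beta$. There is a series $\zeta_\lambda(s)=\sum\omega_ne^{-\lambda_ns}$, absolutely convergent on $[\re>0]$, such that $E(s)=\zeta_\lambda(s)-1/s$ extends to an entire function. Moreover, for all $u\ge0$ and $p>u/\beta$
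\begin{equation}\label{E}
|E(s)|\lesssim(1+|s|)^p,\qquad \re s\ge-u .
\end{equation}
\end{Prop}

\begin{proof}
By \eqref{GC} there are $A$ and $j_0$ such that for all integers $j\ge j_0$ every open subinterval of $[j,j+1]$ of length at least $Ae^{-\beta j}$ contains some $\lambda_n$. Put $J=J_j=\lceil\sqrt j\,\rceil$. After increasing $j_0$, we can cut $[j,j+1)$ into intervals $I$ of equal length $\delta_j$, where
\[
2JAe^{-\beta j}\le\delta_j\le4JAe^{-\beta j}.
\]
Cut each $I$ into $2J$ equal parts, and select one $\lambda_n$ in the interior of every second part. These $J$ nodes are $\delta_j/(2J)$-separated. Their Lagrange polynomials $L_n$ are therefore bounded by $(2J)^{J-1}$ on $I$.

Put $\omega_n=\int_IL_n(x)\,dx$ for the selected $\lambda_n$, and $\omega_n=0$ for all others. Let $\nu_I$ be the measure with mass $\omega_n$ at each node in $I$, minus Lebesgue measure on $I$. It annihilates all polynomials of degree less than $J$, and its total variation is at most $(2J)^J\delta_j$. Since $(2J)^J=e^{o(j)}$, the series $\zeta_\lambda$ converges absolutely on $[\re>0]$, and there
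\[
E(s)=-\int_0^{j_0}e^{-sx}\,dx+\sum_{j\ge j_0}E_j(s),\qquad
E_j(s)=\sum_{I\subset[j,j+1)}\int e^{-sx}\,d\nu_I(x).
\]
For $\re s\ge-u$, Taylor's formula gives
\[
|E_j(s)|\le(2J)^Je^{u(j+1)}\min\{1,(\delta_j|s|)^J\}.
\]
As soon as $J\ge p$, this is at most $e^{(u-\beta p)j+o(j)}|s|^p$. Summation over $j$ proves both remaining claims.
\end{proof}

\subsection{Discretization}
Convolution with $\zeta_\lambda$ turns holomorphic functions into Dirichlet series.

\begin{Lemm}\label{discrete}
Let $\zeta_\lambda$ and $E$ be as above. Let $G$ be holomorphic near $[\re\ge c]$ and $O((1+|s|)^{-2})$ on this half-plane, and put
\begin{equation}\label{Rdef}
R(s)=\frac1{2\pi}\int_\R G(c+iy)E(s-c-iy)\,dy .
\end{equation}
Then on $[\re>c]$ the function $G+R$ is the sum of the absolutely convergent $\lambda$-Dirichlet series with coefficients
\[
a_n=\frac{\omega_n}{2\pi}\int_\R G(c+iy)e^{\lambda_n(c+iy)}\,dy .
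\]
\end{Lemm}

\begin{proof}
For $\re s>c$, Cauchy's formula gives $G(s)=\frac1{2\pi}\int_\R\frac{G(c+iy)}{s-c-iy}\,dy$. Hence
\[
G(s)+R(s)=\frac1{2\pi}\int_\R G(c+iy)\zeta_\lambda(s-c-iy)\,dy,
\]
and we may integrate term by term.
\end{proof}

\subsection{Necessity of the gap condition}
The next lemma is a form of the vertical convolution formula; compare \cite[Section~3]{DT}.

\begin{Lemm}\label{local}
Let $\nu$ be a locally finite complex measure on $[0,\infty)$. Assume that its Laplace transform $L$ converges absolutely on some half-plane, and extends holomorphically to a neighborhood of $[\re\ge c]$ with polynomial growth on $[\re\ge c]$. Then there are $N$ and $C$ such that
\[
\Big|\int\psi\,d\nu\Big|\le Ce^{cx}\|\psi\|_{C^N}
\]
for all $x\in\R$ and all smooth $\psi$ supported in $[x-1,x+1]$.
\end{Lemm}

\begin{proof}
Put $\Psi(s)=\int\psi(y)e^{sy}\,dy$. For bounded $\sigma$ and every $N$, partial integration gives $|\Psi(\sigma+it)|\lesssim e^{\sigma x}\|\psi\|_{C^N}\langle t\rangle^{-N}$. By Fourier inversion we have, for large $\sigma$,
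\[
\int\psi\,d\nu=\frac1{2\pi}\int_\R L(\sigma+it)\Psi(\sigma+it)\,dt .
\]
Now move the line of integration to $\sigma=c$.
\end{proof}

Fix $\psi_0\in C_c^\infty(-1,1)$ with $\psi_0\ge0$ and $\psi_0(0)=1$. For $0<\delta\le1$ we call $\psi_0((\cdot-x)/\delta)$ the \emph{bump of radius $\delta$ at $x$}. Its integral is a fixed multiple of $\delta$, and its $C^N$-norm is $O(\delta^{-N})$.

\begin{proof}[Proof of Theorem~\ref{main}, $(2)\Rightarrow(3)\Rightarrow(1)$]
The first implication is the case $F=1/s$, $B=1$, $a=1$. Assume (3), and write $1/s-h=\sum a_ne^{-\lambda_ns}$. Let $\nu$ be the measure with mass $a_n$ at $\lambda_n$, minus Lebesgue measure on $[0,\infty)$. Its Laplace transform is $-h\in\cE$.

Apply Lemma~\ref{local} with $c=-1$ to the bump of radius $\delta=\min\{1,(\lambda_{n+1}-\lambda_n)/2\}$ at $\lambda_n+\delta$. This bump vanishes on $\lambda$, so $\delta\lesssim e^{-\lambda_n}\delta^{-N}$. Hence \eqref{GC} holds with $\beta=1/(N+1)$.
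\end{proof}

\section{\bf The division theorem}\label{divisionsection}

Throughout this section $\lambda$ satisfies \eqref{GC} with exponent $\beta$. The remaining implication of Theorem~\ref{main} is contained in the following quantitative result.

\begin{Theo}\label{division}
Let $\kappa,\kappa'\ge0$, and let $B$ be holomorphic on $[\re>a]$ with
\[
(1+|s|)^{-\kappa}\lesssim|B(s)|\lesssim(1+|s|)^{\kappa'} .
\]
Put $k=\kappa+\kappa'$, and fix
\begin{equation}\label{parameters}
b>a,\qquad m>0,\qquad \gamma>\frac{m+k+1}{\beta m}.
\end{equation}
Then for every holomorphic $F$ on $[\re>a]$ with $|F(s)|\le D(1+|s|)^m$ there is $h\in\cE$, depending linearly on $F$, such that $F-Bh$ has a $\lambda$-germ. Moreover, for every $\sigma_0<b$
\begin{equation}\label{hbound}
|h(s)|\le CD\,(1+|s|)^{m+\kappa+\gamma(b-\sigma_0)},\qquad\re s\ge\sigma_0,
\end{equation}
where $C$ does not depend on $F$.
\end{Theo}

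The proof needs two lemmas. By \eqref{parameters} we have $\gamma\beta>1$, and we can fix $d_1$ with
\begin{equation}\label{d1}
0<d_1<\beta m,\qquad \eta:=\gamma d_1-m-k-1>0 .
\end{equation}

\subsection{A kernel with moving cut-off}
Let $M\ge1$ be a parameter. For $v\in\R$ put $w_v=b+iv$ and $T_v=M+|v|$, and define
\[
Q_v(s)=T_v^{-\gamma(s-w_v)}\,\frac{K(s-w_v)}{s-w_v},\qquad
G_v(s)=\frac{B(s)}{B(w_v)}\,Q_v(s).
\]
The first factor of $Q_v$ moves the spectrum beyond $\gamma\log T_v$. Until $M$ is fixed, all implied constants are independent of $M$ and $v$.

Let $d>0$. Since $1+|s|\le T_v(1+|s-iv|)$, we obtain from \eqref{K} that for every $N$
\begin{equation}\label{G}
|G_v(s)|\lesssim T_v^{\,k-\gamma d}(1+|s-iv|)^{-N},\qquad\re s\ge b+d .
\end{equation}
Let $R_v$ be given by \eqref{Rdef} with $G=G_v$ and $c=b+d$.

\begin{Lemm}\label{kernel}
The function $R_v$ is entire and does not depend on $d$. If $d>0$, $\sigma_0\le b$ and $p>(b+d-\sigma_0)/\beta$, then
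\[
|R_v(s)|\lesssim T_v^{\,k-\gamma d}(1+|s-iv|)^p,\qquad\re s\ge\sigma_0 .
\]
\end{Lemm}

\begin{proof}
The function $z\mapsto G_v(z)E(s-z)$ is holomorphic on $[\re>b]$. It decreases rapidly in closed vertical strips of this half-plane, locally uniformly in $s\in\C$. Together with Cauchy's theorem this gives the first claim. For $\re s\ge\sigma_0$, estimate \eqref{E} shows that
\[
|E(s-b-d-iy)|\lesssim(1+|s-iv|)^p\langle y-v\rangle^p .
\]
Multiply by \eqref{G} with $N>p+1$, and integrate over $y$.
\end{proof}

\subsection{An integral equation}
Let $X_M$ be the Banach space of all continuous $u\colon\R\to\C$ with
\[
\|u\|=\sup_{v}|u(v)|\,T_v^{-m}<\infty .
\]
Since $R_v(s)$ is continuous in $(v,s)$, we may consider
\[
\mathcal Ru(s)=\frac1{2\pi}\int_\R u(v)R_v(s)\,dv .
\]

\begin{Lemm}\label{contraction}
For every $u\in X_M$ we have $\mathcal Ru\in\cE$. If $M$ is large enough, then $u\mapsto\mathcal Ru(b+i\,\cdot)$ is an operator on $X_M$ of norm at most $1/2$.
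\end{Lemm}

\begin{proof}
Let $\|u\|\le1$ and $\sigma_0\le b$. Since $\gamma\beta>1$, we can choose $d$ so large that $p=(b+d-\sigma_0)/\beta+1$ satisfies $\gamma d\ge m+k+p+2$. Then Lemma~\ref{kernel} gives
\begin{equation}\label{far}
|u(v)R_v(s)|\lesssim T_v^{-p-2}(1+|s-iv|)^p\le T_v^{-2}(1+|s|)^p,\qquad\re s\ge\sigma_0 .
\end{equation}
As $\sigma_0$ was arbitrary, $\mathcal Ru\in\cE$.

Now let $s=b+it$ and $\sigma_0=b$. If $|v|>|t|$, then $1+|s-iv|\lesssim T_v$. The first inequality in \eqref{far} therefore shows that
\[
\int_{|v|>|t|}|u(v)R_v(s)|\,dv\lesssim\int_\R T_v^{-2}\,dv=\frac2M .
\]
If $|v|\le|t|$, then $1+|s-iv|\lesssim T_t$. Here we use Lemma~\ref{kernel} with $d=d_1$ and $p=m$, which \eqref{d1} permits. We obtain
\[
\int_{|v|\le|t|}|u(v)R_v(s)|\,dv\lesssim T_t^{\,m}\int_\R T_v^{-1-\eta}\,dv\lesssim M^{-\eta}\,T_t^{\,m}.
\]
So the norm of the operator is $O(M^{-1}+M^{-\eta})$.
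\end{proof}

\begin{proof}[Proof of Theorem~\ref{division}]
Fix $M$ as in Lemma~\ref{contraction}. By the Neumann series there is a unique $u\in X_M$ with
\[
u(v)+\mathcal Ru(w_v)=F(w_v),\qquad v\in\R .
\]
It depends linearly on $F$, and $\|u\|\lesssim D$. Put
\[
R=\mathcal Ru,\qquad g=\frac{F-R}{B}.
\]
Then $g$ is holomorphic and of polynomial growth on $[\re>a]$, and $g(w_v)=u(v)/B(w_v)$. For $\re s\ne b$ let
\[
I(s)=\frac1{2\pi}\int_\R g(w_v)Q_v(s)\,dv ,
\]
and define $h=g-I$ on $[\re>b]$.

\smallskip

\emph{The germ.} On $[\re>b]$ we have
\[
F-Bh=BI+R=\frac1{2\pi}\int_\R u(v)\,(G_v+R_v)\,dv .
\]
By Lemma~\ref{discrete} and \eqref{G}, the function $G_v+R_v$ is a $\lambda$-Dirichlet series on $[\re>b+d_1]$. Its $n$th coefficient is bounded by a constant times
\[
|\omega_n|\,e^{(b+d_1)\lambda_n}\,T_v^{\,k-\gamma d_1}.
\]
By \eqref{d1}, the function $|u(v)|T_v^{\,k-\gamma d_1}$ is integrable. Fubini's theorem now shows that $F-Bh$ is an absolutely convergent $\lambda$-Dirichlet series on $[\re>b+d_1]$.

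\smallskip

\emph{Continuation of $h$.} Write $I=J_b+I_0$, where
\begin{align*}
J_c(s)&=\frac1{2\pi i}\int_{\re w=c}g(w)\,\frac{K(s-w)}{s-w}\,dw,\\
I_0(s)&=\frac1{2\pi}\int_\R g(w_v)K(s-w_v)\,\frac{T_v^{-\gamma(s-w_v)}-1}{s-w_v}\,dv .
\end{align*}
The last quotient is entire in $s$, and its modulus is at most $\gamma\log T_v\cdot\max\{1,T_v^{\gamma(b-\sigma)}\}$. So $I_0\in\cE$ by \eqref{K}.

The residue theorem gives $J_b=g+J_{b+2}$ on $[b<\re<b+2]$. On this strip we thus have
\begin{equation}\label{hleft}
h=-J_{b+2}-I_0 .
\end{equation}
The right-hand side is holomorphic on $[\re<b+2]$, so $h$ extends to an entire function. By \eqref{hleft} it has polynomial growth on each strip $[\sigma_0\le\re\le b+1]$, and by $h=g-I$ it has polynomial growth on $[\re\ge b+1]$. Hence $h\in\cE$.

\smallskip

\emph{The estimate.} On $[\re<b]$ we have $J_{b+2}=J_b$, and therefore $h=-I$. Let $\sigma_0<b$ and $q=m+\kappa+\gamma(b-\sigma_0)$. Then
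\[
|h(\sigma_0+it)|\lesssim\|u\|\int_\R\langle v\rangle^{q}\langle t-v\rangle^{-q-2}\,dv\lesssim D\,\langle t\rangle^q .
\]
The Phragm\'en--Lindel\"of principle, applied to $h(s)/(s-\sigma_0+1)^q$ on $[\re\ge\sigma_0]$, yields \eqref{hbound}.
\end{proof}

This completes the proof of Theorem~\ref{main}. For our algebras and Banach spaces the result reads as follows.

\begin{Coro}\label{banach}
For every admissible $B\in\cX$ we have $\cX=\cX^\lambda+B\cX$.

More precisely, let $a>0$, and let $B\in\cP$ be bounded with $|B(s)|\gtrsim(1+|s|)^{-\kappa}$ on $[\re>a]$. If $\|F\|_{\infty,\ell}<\infty$ and
\[
q>\ell+\kappa+\frac a\beta+2\sqrt{\frac{(\kappa+1)a}{\beta}},
\]
then $F=f+Bh$ with $f\in\cP^\lambda\cap H^\lambda_{\infty,q}[\re>0]$ and $\|f\|_{\infty,q}+\|h\|_{\infty,q}\lesssim\|F\|_{\infty,\ell}$.
\end{Coro}

\begin{proof}
The first claim holds because elements of $\cE$ restrict to elements of $\cX$. For the second, use Theorem~\ref{division} with $\kappa'=0$, $\sigma_0=0$ and $m=\ell+\sqrt{(\kappa+1)a/\beta}$. Take $b$ and $\gamma$ close to their lower bounds in \eqref{parameters}.
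\end{proof}

\subsection{A multiplicative variant}
On any given strip, an admissible function differs from a Dirichlet series only by an invertible factor.

\begin{Theo}\label{unit}
Let $B$ and $1/B$ be holomorphic and of polynomial growth on $[\re>a]$, and let $S$ be a closed vertical strip of finite width. Then there is $U\in\cE$ such that $|U|\ge1$ on $S$ and $BU$ has a $\lambda$-germ.
\end{Theo}

\begin{proof}
We first find $H\in\cE$ and $c>a$ with
\begin{equation}\label{H}
|H(s)|\ge2+|s|\ \text{ on } S,\qquad |H(s)|\le(2+|s|)^{-1}\ \text{ on }[\re\ge c].
\end{equation}
Let $r\ge3$ be an integer exceeding the width of $S$. With the Riemann zeta function $\zeta$, put
\[
H_0(z)=\frac{(z-1)\zeta(z)}{(z+2)(z+4)\cdots(z+2r)}.
\]
Then $H_0\in\cE$, and $H_0(z)=O(|z|^{-2})$ on $[\re\ge2]$. On the strip $[-2r\le\re\le-r]$ the function $H_0$ has no zeros. There the functional equation gives $|\zeta(z)|\gtrsim|\im z|^{r+1/2}$ for $|\im z|\ge1$, and hence $|H_0(z)|\gtrsim2+|z|$. So a large multiple of a translate of $H_0$ satisfies \eqref{H} for all large $c$.

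Let $|B(s)|\lesssim(1+|s|)^{\kappa'}$, and fix $p>(c-a)/\beta$. For an integer $n\ge\kappa'+p+2$ put $G=BH^n$. Then $|G(s)|\lesssim(1+|s|)^{-p-2}$ on $[\re\ge c]$, uniformly in $n$. By \eqref{E}, the function $R$ from \eqref{Rdef} is holomorphic on $[\re>a]$ and satisfies $|R(s)|\lesssim(1+|s|)^p$ there, again uniformly in $n$.

Theorem~\ref{division} with $m=p$ provides $h\in\cE$ such that $R-Bh$ has a $\lambda$-germ and $|h(s)|\le C(1+|s|)^q$ on $S$. Here $C$ and $q$ do not depend on $n$. Put $U=H^n+h$. By Lemma~\ref{discrete},
\[
BU=(G+R)-(R-Bh)
\]
has a $\lambda$-germ. On $S$ we have $|U(s)|\ge(2+|s|)^n-C(1+|s|)^q$, and this is at least $1$ for large $n$.
\end{proof}

\section{\bf Function theory of Dirichlet series of finite order}\label{theorysection}

\subsection{Zeros}
By the \emph{Jensen condition} we mean \eqref{Z2} if $\cX=\cP$, and \eqref{Z1} for all $\sigma>\Omega$ if $\cX=\cF(\Omega)$. The following lemma is proved in the appendix.

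\begin{Lemm}\label{products}
A sequence $(z_k)$ is the zero sequence of an admissible $B\in\cX$ if and only if $\sup_k\re z_k<\infty$ and the Jensen condition holds.
\end{Lemm}

\begin{proof}[Proof of Theorem~\ref{zeros}]
The Jensen condition passes to subsequences, so it is necessary by Remark~\ref{star} and Lemma~\ref{products}. Conversely, let $B\in\cX$ be admissible with zero sequence $Z$. Apply Theorem~\ref{unit} with $S=[\Omega\le\re\le A]$, and take $f=BU$.
\end{proof}

On the whole half-plane, including the case $\Omega=-\infty$, we have the following.

\begin{Coro}
Let $\lambda$ satisfy \eqref{GC}. For a sequence $Z=(z_k)$ in the half-plane belonging to $\cX$, the following are equivalent:
\begin{itemize}
\item[(1)] Some non-zero $f\in\cX^\lambda$ vanishes on $Z$.
\item[(2)] $\sup_k\re z_k<\infty$ and the Jensen condition holds.
\item[(3)] $Z$ is the sequence of common zeros of two functions in $\cX^\lambda$.
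\end{itemize}
\end{Coro}

\begin{proof}
Only $(2)\Rightarrow(3)$ remains to be shown. Let $B$ be admissible with zero sequence $Z$, and let $f_1=BU$ be given by Theorem~\ref{unit} for any strip. Then $f_1^*=BV$ with an entire function $V$ that has the same zeros as $U$. By Corollary~\ref{banach} there is $h\in\cX$ such that
\[
f_2=B-f_1^*h=B(1-Vh)
\]
belongs to $\cX^\lambda$. The functions $V$ and $1-Vh$ have no common zero.
\end{proof}

\subsection{Interpolation}
We use a special case of a theorem of Garnett; see \cite{Ga1} or \cite[Chapter~VII]{Ga2}. \emph{If $(z_k)$ is a Blaschke sequence of distinct points in $[\re>0]$ and $|y_k|\le\delta_k^2$ for all $k$, then some bounded holomorphic function on $[\re>0]$ takes the value $y_k$ at $z_k$ for all $k$.}

\begin{Lemm}\label{vitali}
If $\re z_k\le a$ for all $k$, then \eqref{carleson} implies \eqref{Z2}.
\end{Lemm}

\begin{proof}
Take finitely many of the points with $|\im z_j-T|\le1$. Let $I_j$ be the interval with center $\im z_j$ and radius $\re z_j$. Going through them by decreasing length, we select disjoint intervals $I_k$ such that each $I_j$ meets a selected $I_k$ with $\re z_j\le\re z_k$.

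For such a pair with $j\neq k$ we have $|z_k+\overline{z_j}|^2\le8(\re z_k)^2$. Since $-\log\rho\ge(1-\rho^2)/2$, it follows that
\[
-\log\Big|\frac{z_k-z_j}{z_k+\overline{z_j}}\Big|\ge\frac{2\re z_j\re z_k}{|z_k+\overline{z_j}|^2}\ge\frac{\re z_j}{4\re z_k}.
\]
Hence $\sum_j\re z_j\le\sum_k\re z_k\,(1+4\log(1/\delta_k))$, where $k$ runs through the selected indices. By disjointness $\sum_k\re z_k\le1+a$, and \eqref{carleson} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interpol}]
Assume that the two conditions hold. By Lemmas~\ref{vitali} and~\ref{products} there is an admissible $B\in\cP$ which vanishes at all $z_k$. Let $(y_k)$ have polynomial growth. For large $n$ and small $\varepsilon>0$ we have $\varepsilon|y_k||1+z_k|^{-n}\le\delta_k^2$. So Garnett's theorem gives $F\in\cP$ with $F(z_k)=y_k$. By Corollary~\ref{banach} we have $F=f+Bh$ with $f\in\cP^\lambda$, and then $f(z_k)=y_k$.

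Conversely, let $(z_k)$ be interpolating. Some non-zero $f\in\cP^\lambda$ vanishes at all $z_k$ but one, so $\sup_k\re z_k<\infty$ by Remark~\ref{star}. The sets
\[
V_n=\ell_\infty\cap\{(F(z_k))_k\colon F\in\cP,\ \|F\|_{\infty,n}\le n\}
\]
are absolutely convex and cover $\ell_\infty$. They are closed by Montel's theorem. By Baire's theorem one of them contains a ball around $0$.

Thus there are $n$, $C$ and functions $F_k$ with $|F_k(s)|\le C|1+s|^n$, $F_k(z_k)=1$ and $F_k(z_j)=0$ for $j\ne k$. Divide $F_k(s)/(1+s)^n$ by the Blaschke product with zeros $z_j$, $j\ne k$, and evaluate at $z_k$. This gives $|1+z_k|^{-n}\le C\delta_k$.
\end{proof}

\subsection{The corona theorem}
The division theorem reduces questions on ideals of $\cX^\lambda$ to questions on ideals of $\cX$.

\begin{Prop}\label{ideals}
Let $\lambda$ be a semigroup with \eqref{GC}. Let $f_1,\dots,f_n\in\cX^\lambda$, where $f_1$ has a non-zero constant term. Then
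\[
\cX^\lambda\cap(f_1\cX+\dots+f_n\cX)=f_1\cX^\lambda+\dots+f_n\cX^\lambda .
\]
\end{Prop}

\begin{proof}
Let $f=\sum f_jG_j\in\cX^\lambda$ with $G_j\in\cX$. By Remark~\ref{star}, $f_1$ is admissible. For $j\ge2$ we may therefore write $G_j=g_j+f_1h_j$ with $g_j\in\cX^\lambda$ and $h_j\in\cX$. Put
\[
g_1=G_1+\sum_{j\ge2}f_jh_j\in\cX .
\]
Then $f=\sum f_jg_j$. Far to the right, the geometric series shows that $1/f_1$ is an absolutely convergent $\lambda$-Dirichlet series. Hence $g_1=(f-\sum_{j\ge2}f_jg_j)/f_1$ has a $\lambda$-germ. The other inclusion is clear.
\end{proof}

The problem without germs is solved by classical methods; see the appendix.

\begin{Lemm}\label{plaincorona}
Let $f_1,\dots,f_n\in\cX$ satisfy the growth condition from Theorem~\ref{corona}, and let $f_1$ be admissible. Then $1\in f_1\cX+\dots+f_n\cX$.
\end{Lemm}

\begin{proof}[Proof of Theorem~\ref{corona}]
The condition is necessary, since $1\le\max_j|g_j|\sum_j|f_j|$. Assume that it holds. If all constant terms were zero, then $\sum|f_j(\sigma)|$ would decay exponentially as $\sigma\to\infty$, which is excluded. So we may assume that $f_1$ has a non-zero constant term. Now combine Lemma~\ref{plaincorona} with Proposition~\ref{ideals}.
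\end{proof}

\subsection{The loss of order}\label{sharp}
Let $\lambda$ satisfy \eqref{GC}, and let $Z$ be a sequence in $[\re>0]$ with bounded real parts and \eqref{Z2}. The proof of Lemma~\ref{products} shows that its Blaschke product $B$ is admissible. Let $\kappa(Z)$ be the infimum of all $\kappa$ such that $|B(s)|\gtrsim(1+|s|)^{-\kappa}$ on some half-plane $[\re>a]$, $a>0$. Let $\ell(Z)$ be the infimum of all $\ell$ such that some non-zero $f\in\cP^\lambda$ with $\|f\|_{\infty,\ell}<\infty$ vanishes on $Z$. For every such pair $(a,\kappa)$ we have
\begin{equation}\label{twosided}
\kappa(Z)\le\ell(Z)\le\kappa+\frac a\beta+2\sqrt{\frac{(\kappa+1)a}{\beta}} .
\end{equation}
The left inequality follows from $|f^*(s)|\lesssim|1+s|^\ell|B(s)|$. For the right one, apply Corollary~\ref{banach} to $F=e^{-\lambda_1s}$ and the frequency $(\lambda_n)_{n\ge2}$. Then $Bh$ is a $\lambda$-Dirichlet series with first coefficient $1$.

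Both leading terms in \eqref{twosided} are asymptotically sharp. First, if $nZ$ denotes $Z$ with all multiplicities multiplied by $n$, then \eqref{twosided} gives
\[
\lim_{n\to\infty}\frac{\ell(nZ)}{n}=\kappa(Z).
\]
Second, let $\lambda=(\log n)$ and $Z=a+2\pi i\Z$. We claim that
\[
a-1\le\ell(Z)\le a+2\sqrt a .
\]
The upper bound is \eqref{twosided}, because $|B|$ is bounded below on $[\re>a+\varepsilon]$ for every $\varepsilon>0$. For the lower bound we use that the series of every $f\in H^{(\log n)}_{\infty,\ell}[\re>0]$ converges absolutely on $[\re>\ell+1]$; see \cite[Lemma~3.29]{DS}. Suppose that $\ell+1<a$ and that $f$ vanishes on $Z$. Then the finite measure on $\R/\Z$ with mass $a_nn^{-a}$ at $\log n$ has vanishing Fourier coefficients. The numbers $\log n$ are distinct modulo $1$, so $f=0$.

\begin{Rema}
No single space $H^{(\log n)}_{\infty,\ell}[\re>0]$ suffices in Theorem~\ref{corona}, even for Dirichlet polynomials. Take $f_1=2^{-s}-2^{-A}$ and $f_2=3^{-s}$, so that $|f_1|+|f_2|$ is bounded below on $[\re>0]$. If $f_1g_1+f_2g_2=1$, then the coefficient of $g_1$ at $2^j$ equals $-2^{A(j+1)}$. This forces $\ell\ge A-1$.
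\end{Rema}

\subsection{Equivalence}
For semigroups, the applications above are not possible without \eqref{GC}.

\begin{Theo}\label{equiv}
For a semigroup $\lambda$ the following are equivalent:
\begin{itemize}
\item[(1)] $\lambda$ satisfies \eqref{GC} for some $\beta>0$.
\item[(2)] $\cP=\cP^\lambda+B\cP$ for every admissible $B\in\cP$.
\item[(3)] The conclusion of Theorem~\ref{zeros} holds for $\cP^\lambda$.
\item[(4)] The conclusion of Theorem~\ref{interpol} holds.
\end{itemize}
If $\lambda$ contains two positive elements whose ratio is irrational and not a Liouville number, then these statements are also equivalent to:
\begin{itemize}
\item[(5)] The conclusion of Theorem~\ref{corona} holds for $\cP^\lambda$.
\end{itemize}
\end{Theo}

By Baker's theorem \cite[Theorem~3.1]{Ba}, $\log p/\log q$ is not a Liouville number if the integers $p,q\ge2$ are multiplicatively independent. Consider a multiplicative semigroup $1=n_1<n_2<\dots$ of integers which contains such a pair. The corona theorem for series supported on it thus holds if and only if $n_{k+1}-n_k=O(n_k^{1-\beta})$ for some $\beta>0$.

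All statements of Theorem~\ref{equiv} are invariant under dilation of $\lambda$. So we assume that $1\in\lambda$, and we put $s_k=1+2\pi ik$ for $k\in\Z$. By a \emph{gap} we mean an interval $I=(X-\delta,X+\delta)$ with $X=\lambda_n+\delta$ and $\delta=\min\{1/4,(\lambda_{n+1}-\lambda_n)/2\}$.

\begin{Lemm}\label{circle}
Let $\lambda$ be a semigroup containing $1$, and let $f\in\cP^\lambda$. There are $N$ and a linear functional $\Lambda$ on $C^\infty(\R/\Z)$, bounded in the $C^N$-norm, such that $\Lambda(e^{-2\pi ik\,\cdot})=f(s_k)$ for all $k$. Moreover, uniformly for all gaps $I$ and all $\phi$ supported in $I+\Z$,
\begin{equation}\label{small}
|\Lambda(\phi)|\lesssim e^{-X/2}\|\phi\|_{C^N}.
\end{equation}
\end{Lemm}

\begin{proof}
Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\chi(\cdot-j)=1$. With the coefficients $a_n$ of $f$, put
\[
\Lambda(\phi)=\sum_{j\ge0}\ \sum_na_ne^{-\lambda_n}\chi(\lambda_n-j)\phi(\lambda_n).
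\]
By Lemma~\ref{local} with $c=1/2$, the $j$th term is $O(e^{-j/2}\|\phi\|_{C^N})$. For the same reason $\sum_j\sum_na_n\chi(\lambda_n-j)e^{-\lambda_ns}$ converges locally uniformly on $[\re>1/2]$. It equals $f$ far to the right, hence on this whole half-plane. This gives $\Lambda(e^{-2\pi ik\,\cdot})=f(s_k)$.

Since $\lambda+1\subset\lambda$ and $I$ does not meet $\lambda$, no $\lambda_n\le X$ lies in $I+\Z$. So for $\phi$ supported in $I+\Z$ all terms with $j\le X-1$ vanish, and \eqref{small} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
We already know that (1) implies all other statements.

Each of (2), (3) and (4) provides $f\in\cP^\lambda$ with $f(s_0)\ne0$ and $f(s_k)=0$ for $k\ne0$. For (2), divide $B/(s-1)$ by $B=e^{1-s}-1$. For (3), take $Z=(s_k)_{k\neq0}$ and $A=2$. For (4), note that the sequence $(s_k)$ has constant $\delta_k>0$. The functional of this $f$ is $\Lambda(\phi)=f(s_0)\int_0^1\phi$. We apply \eqref{small} to the periodized bump of radius $\delta$ at $X$. This gives $\delta\lesssim e^{-X/2}\delta^{-N}$, and (1) follows.

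It remains to prove $(5)\Rightarrow(1)$. Write $\|x\|$ for the distance from $x$ to $\Z$. We may assume that $\lambda$ contains $1$ and a number $\theta$ such that $\|q\theta\|\gtrsim q^{-\tau}$ for some $\tau\ge1$ and all integers $q\ge1$. Put
\[
f_1(s)=e^{1-s}-1,\qquad f_2(s)=e^{\theta(1-s)}+1 .
\]
Then $|f_1(s)|\gtrsim\min\{1,\min_k|s-s_k|\}$ and $|f_2(s_k)|=2|\cos\pi k\theta|\gtrsim\langle k\rangle^{-\tau}$. Since $f_2'$ is bounded on $[\re>0]$, we obtain $|f_1|+|f_2|\gtrsim(1+|s|)^{-\tau}$ there.

By (5) there is $g\in\cP^\lambda$ with $g(s_k)(1+e^{-2\pi ik\theta})=1$ for all $k$. Its functional $\Lambda$ satisfies
\begin{equation}\label{cohomological}
\Lambda(\phi)+\Lambda(\phi(\cdot+\theta))=\phi(0)
\end{equation}
for all trigonometric polynomials $\phi$, and hence for all $\phi\in C^\infty(\R/\Z)$.

Consider a gap $I=(X-\delta,X+\delta)$. By Dirichlet's approximation theorem there is $1\le q\le2/\delta$ with $\|q\theta\|\le\delta/2$. The multiples of $q\theta$, and those of $-q\theta$, run around $\R/\Z$ in steps of length $\|q\theta\|\gtrsim\delta^\tau$. Hence there are positive integers $P,Q\lesssim\delta^{-1-\tau}$ with
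\[
\|P\theta-X\|\le\delta/2,\qquad\|-Q\theta-X\|\le\delta/2 .
\]
Put $\rho=c\,\delta^{\tau(1+\tau)}$ with a small constant $c>0$. Then $\rho\le\delta/4$, and $\|j\theta\|>\rho$ for $0<|j|\le\max\{P,Q\}$.

Let $\phi$ be the periodized bump of radius $\rho$ at $0$, and put $\phi_j=\phi(\cdot+j\theta)$. Apply \eqref{cohomological} to $\phi_j$, multiply by $(-1)^j$, and sum over $-P\le j<Q$. The sum telescopes to
\[
(-1)^P\Lambda(\phi_{-P})-(-1)^Q\Lambda(\phi_Q)=\sum_{-P\le j<Q}(-1)^j\phi(j\theta)=1 .
\]
Both $\phi_{-P}$ and $\phi_Q$ are supported in $I+\Z$. So \eqref{small} gives $1\lesssim e^{-X/2}\delta^{-N\tau(1+\tau)}$, and (1) follows.
\end{proof}

\section{\bf Appendix}

We prove Lemmas~\ref{products} and~\ref{plaincorona}. For $\cX=\cF(\Omega)$ both proofs use the same layers. Given $\sigma_1>\Omega$, put $\sigma_0=\sigma_1+1$, choose $\sigma_1>\sigma_2>\dots$ with limit $\Omega$, and let
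\[
S_j=[\sigma_{j+1}<\re\le\sigma_j],\qquad j\ge1 .
\]

\subsection{Proof of Lemma~\ref{products}}

\begin{proof}[The case $\cX=\cP$]
For $s,z\in[\re>0]$ we have
\begin{equation}\label{green}
-\log\Big|\frac{s-z}{s+\bar z}\Big|=\frac12\log\Big(1+\frac{4\sigma\re z}{|s-z|^2}\Big).
\end{equation}
Let $B\in\cP$ be admissible. Its zeros $z_k$ have bounded real parts. Their Blaschke product $B_0$ satisfies $|B(s)|\lesssim|1+s|^\ell|B_0(s)|$ for some $\ell$. For a fixed large $A$ we therefore have $-\log|B_0(A+iT)|\lesssim\log(2+|T|)$. By \eqref{green}, each $z_k$ with $|\im z_k-T|\le1$ contributes at least a fixed multiple of $\re z_k$ to the left-hand side. This gives \eqref{Z2}.

Conversely, assume \eqref{Z2} and $\re z_k\le a$. Then $\sum\re z_k/(1+|z_k|^2)<\infty$, so the Blaschke product $B$ with zeros $z_k$ exists. For $\sigma\ge a+1$, formula \eqref{green} gives
\[
-\log|B(s)|\le\sum_k\frac{2\sigma\re z_k}{|s-z_k|^2}
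\lesssim\sum_{j\in\Z}\frac{\sigma\log(2+|j|)}{\sigma^2+(t-j)^2}\lesssim\log(2+|s|).
\]
So $B$ is admissible.
\end{proof}

\begin{proof}[The case $\cX=\cF(\Omega)$]
Let $B$ be admissible, and let $\Omega<\sigma'<\sigma$. Choose $A$ so large that all zeros of $B$ lie in $[\re<A]$, that $1/B$ has polynomial growth on $[\re\ge A]$, and that
\[
r:=\sqrt{(A-\sigma)^2+1}<A-\sigma' .
\]
The zeros counted in \eqref{Z1} lie in the disc of radius $r$ around $A+iT$. Jensen's formula on the concentric disc of radius $A-\sigma'$ gives \eqref{Z1}.

For the converse we use elementary factors built from $K$. For $\xi\ge0$ and $z\notin(-\infty,0]$ put
\[
L_\xi(z)=\int_0^\infty e^{-\xi(z+x)}\,\frac{K(z+x)}{z+x}\,dx .
\]
Since $L_\xi'(z)+1/z$ is entire, $W_\xi=\exp(-L_\xi)$ extends to an entire function whose only zero is a simple one at $0$. By \eqref{K},
\begin{align*}
|L_\xi(z)|&\le C_\delta\,e^{-\xi\delta}\langle\im z\rangle^{-3}&&\text{if }\re z\ge\delta>0,\\
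|L_\xi(z)|&\le C_{u,\xi}\langle\im z\rangle^{-3}&&\text{if }\re z\ge-u\text{ and }|\im z|\ge1 .
\end{align*}
As $W_\xi$ is bounded on compact sets, also $\log|W_\xi(z)|\le C_{u,\xi}\langle\im z\rangle^{-3}$ on all of $[\re\ge-u]$.

Take $\sigma_1\ge\sup_k\re z_k$. By \eqref{Z1},
\[
\sum_{z_k\in S_j}\langle t-\im z_k\rangle^{-3}\le C_j\log(2+|t|).
\]
So the product $B_j(s)=\prod_{z_k\in S_j}W_{\xi_j}(s-z_k)$ converges locally uniformly and belongs to $\cE$. We choose $\xi_j$ so large that
\[
\sum_{z_k\in S_j}|L_{\xi_j}(s-z_k)|\le2^{-j}\log(2+|t|),\qquad\re s\ge\sigma_{j-1}.
\]
Then $B=\prod_jB_j$ belongs to $\cF(\Omega)$ and has the zero sequence $(z_k)$. Moreover, $|B(s)|\ge(2+|t|)^{-1}$ on $[\re\ge\sigma_0]$.
\end{proof}

\subsection{Proof of Lemma~\ref{plaincorona}}

\begin{proof}[The case $\cX=\cP$]
We use Wolff's theorem \cite[Chapter~VIII, Theorem~2.3]{Ga2}. \emph{If $G,F_1,\dots,F_n$ are bounded and holomorphic on a disc or half-plane, and $|G|\le\sum|F_j|$, then $G^3=\sum F_jG_j$ with bounded holomorphic $G_j$.} Apply it to $F_j=f_j(1+s)^{-\ell}$ and $G=\varepsilon(1+s)^{-N}$, with $\ell$ and $N$ large and $\varepsilon>0$ small. Then divide by $G^3$.
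\end{proof}

\begin{proof}[The case $\cX=\cF(\Omega)$]
We follow H\"ormander's scheme \cite{Ho}. Call a continuous function on $[\re>\Omega]$ \emph{tempered} if it has polynomial growth on $[\re\ge\sigma]$ for every $\sigma>\Omega$.

We first solve $\bar\partial v=\psi$ with a tempered $v$, where $\psi$ is tempered and vanishes on $[\re\ge\sigma_1]$. With area measure $dA$, put
\[
v_j(s)=\frac1\pi\int_{S_j}\psi(w)\,(2+|\im w|)^{-\gamma_j(s-w)}\,\frac{K(s-w)}{s-w}\,dA(w).
\]
By \eqref{K}, each $v_j$ is tempered. The kernel differs from $1/(s-w)$ by an entire function of $s$, so $\bar\partial v_j=\psi\mathbf 1_{S_j}$ in the sense of distributions. If $\re s\ge\sigma_{j-1}$ and $w\in S_j$, then $\re(s-w)\ge\sigma_{j-1}-\sigma_j>0$. We can therefore choose $\gamma_j$ so large that $|v_j|\le2^{-j}$ on $[\re\ge\sigma_{j-1}]$. Then $v=\sum v_j$ is a tempered solution.

Now let $a>\Omega$ be such that $1/f_1$ has polynomial growth on $[\re>a]$. Let $\chi$ be a smooth function of $\sigma$ which is $0$ for $\sigma\le a+1$ and $1$ for $\sigma\ge a+2$. Put
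\[
\phi_1=\frac{(1-\chi)\overline{f_1}}{\sum_i|f_i|^2}+\frac{\chi}{f_1},\qquad
\phi_j=\frac{(1-\chi)\overline{f_j}}{\sum_i|f_i|^2}\quad(j\ge2).
\]
Then $\sum f_j\phi_j=1$. By the hypothesis and Cauchy's estimates, all $\phi_j$ and $\bar\partial\phi_j$ are tempered, and $\bar\partial\phi_j=0$ on $[\re\ge a+2]$. Choose tempered functions $v_{jk}$ with $\bar\partial v_{jk}=\phi_j\bar\partial\phi_k$, and let
\[
G_j=\phi_j+\sum_k(v_{jk}-v_{kj})f_k .
\]
Then $\sum f_jG_j=1$ by antisymmetry, and
\[
\bar\partial G_j=\bar\partial\phi_j+\phi_j\,\bar\partial\Big(\sum_kf_k\phi_k\Big)-\Big(\sum_kf_k\phi_k\Big)\bar\partial\phi_j=0 .
\]
By Weyl's lemma, $G_j\in\cF(\Omega)$.
\end{proof}

\end{document}
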